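\documentclass[journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs,theorem}
\DeclareMathAlphabet{\bm}{OML}{cmm}{b}{it}
\theorembodyfont{\rmfamily}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\sF}{\mathscr{F}}

\begin{document}

\title{Exact Random Number Generation from a General Coin Process: Optimal Rates and the Limits of the Interval Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many tosses of a general coin process are needed to generate a general target process exactly. Watanabe and Han bounded this number in terms of spectral entropies, and left open the case in which both information spectra are spread. Under the overflow criterion, we give an exact formula for the optimal rate. It holds for every target and for every coin that is able to generate all targets. Under the average criterion, we give an exact formula subject to a uniform integrability condition, which cannot be dropped. For stationary processes, both formulas take a closed form in the quantiles of the entropy rate. For biased i.i.d.\ processes, the optimal number of tosses at a given overflow probability is found up to a bounded term. The interval algorithm can be suboptimal in the first order, and for every pair of biased i.i.d.\ processes it is suboptimal in the second order.
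\end{abstract}

\section{Introduction}

In exact random number generation, one reads a {\em coin process} $\bm{X}$ until a stopping time $T_n$, and then outputs a sequence that has precisely the law of the first $n$ symbols of a {\em target process} $\bm{Y}$. The subject goes back to von Neumann \cite{vN}. Knuth and Yao \cite{KY} found the optimal algorithm for a fair coin; for recent work on that case under space constraints, see \cite{DHS}. The {\em interval algorithm} of Han and Hoshi \cite{HH} applies to arbitrary processes, and its average stopping time is asymptotically optimal for i.i.d.\ coins. Its almost sure behavior was studied by Uyematsu and Kanaya \cite{UK}.

The work closest to ours is that of Watanabe and Han \cite{WH}. Let $R^\star$ be the infimum of the rates $R$ for which $\Pr(T_n>nR)\to0$ is attainable, and let $L^\star$ be the infimum of $\limsup_n \E[T_n]/n$. They proved \cite[Theorems 9 and 12]{WH}
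\begin{align} \label{eq:WH}
\max\bigg[\frac{\overline{H}(\bm{Y})}{\overline{H}(\bm{X})},\frac{\underline{H}(\bm{Y})}{\underline{H}(\bm{X})}\bigg]\le R^\star\le\frac{\overline{H}(\bm{Y})}{\underline{H}(\bm{X})},
\qquad
\frac{H(\bm{Y})}{\overline{H}(\bm{X})}\le L^\star\le\frac{H(\bm{Y})}{\underline{H}(\bm{X})}.
\end{align}
Here $\underline{H}(\bm{X})>0$, and the bounds on $L^\star$ assume that the tails of the coin spectrum decay as $O(m^{-2})$. Both upper bounds are achieved by the interval algorithm. The bounds on $R^\star$ meet if one of the spectra is a single point, and those on $L^\star$ meet if the coin spectrum is. Three questions remained open in \cite{WH}: the optimal rates when both spectra are spread, the finite length behavior when both processes are biased, and the conversion of fixed-length generators into exact ones. We are not aware of later answers to them.

More is known if an approximation error is allowed \cite{Han}. Nagaoka and Miyake \cite{NM} and Altu\u{g} and Wagner \cite{AW} treated spread spectra by comparing them at every quantile, an idea that we also use. Second-order rates of approximate conversion were obtained by Kumagai and Hayashi \cite{KH} for the fidelity, and by Lipka-Bartosik {\em et al.} \cite{LB} for the trace distance in the setting of majorization. Exact generation behaves differently. For instance, raising the entropy of the first toss alone can double $R^\star$ (Example \ref{ex:pause}).

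In this paper, we answer the three questions. The main tool is a single-shot duality theorem (Theorem \ref{thm:dual}). It expresses the optimal expected cost of the stopping time as a supremum over superadditive functions, up to an error that depends only on the min-entropy of the coin. From it we obtain formulas for $R^\star$ and $L^\star$ for general processes (Theorems \ref{thm:R} and \ref{thm:L}). For stationary processes, let $\alpha$ and $\beta$ be the quantile functions of the entropy rates of the ergodic components of $\bm{X}$ and $\bm{Y}$. If $\alpha>0$, then (Theorem \ref{thm:stat})
\begin{align*}
R^\star=\sup_{0<u<1}\frac{\beta(u)}{\alpha(u)},\qquad L^\star=\int_0^1\frac{\beta(u)}{\alpha(u)}\,du,
\end{align*}
where the second formula requires uniform integrability. For biased i.i.d.\ processes, we find the optimal number of tosses up to $O(1)$ (Theorem \ref{thm:second}), and we prove that the interval algorithm misses it by order $\sqrt n$ at every overflow probability in $(0,1)$ (Theorem \ref{thm:int}).

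We view generation as packing coin probabilities into target probabilities. The configuration linear program \cite{GG}, its superadditive dual \cite{Lue}, and its asymptotic tightness \cite{KK} are classical in bin packing. The additional difficulties here are that the items are chosen by a stopping rule, and that the error must be uniform over arbitrarily many scales of item and bin sizes.

Section \ref{sec:problem} contains the model and the converse bounds, and Section \ref{sec:packing} contains the achievability bounds. The asymptotic results are derived in Section \ref{sec:asym}. Fixed-length generation is treated in Section \ref{sec:FL}, and Section \ref{sec:disc} discusses what remains open.

\subsection*{Notation}

The alphabets ${\cal X}$ and ${\cal Y}$ have finite sizes $M,N\ge2$, and $\log$ has base $2$. We write $p(s)=P_{X^{|s|}}(s)$ for a coin string $s$ of length $|s|$, and $q=P_{Y^n}$. Strings of probability zero are ignored, and the other coin strings are called {\em nodes}. Let
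\begin{align*}
I_m:=\log\frac1{p(X^m)},\quad J_n:=\log\frac1{q(Y^n)},\quad \tau(t):=\min\{m:I_m\ge t\},\quad \pi_m:=\max_{|s|=m}p(s).
\end{align*}
Note that $I_m$ is nondecreasing in $m$. In \eqref{eq:WH}, $\overline{H}$ and $\underline{H}$ are the upper and lower limits in probability of $I_m/m$ or $J_n/n$, and $H(\bm{Y})=\limsup_n H(Y^n)/n$ \cite{Han}. The variable $Z$ is independent of all others and satisfies $\Pr(Z>z)=2^{-z}$ for $z\ge0$. For real random variables, put
\begin{align*}
D(V,W):=\sup_{\lambda}\big[\Pr(V\le\lambda)-\Pr(W\le\lambda)\big].
\end{align*}
This quantity obeys the triangle inequality. Moreover, $D(V+Z,W+Z)\le D(V,W)$, and $D(V,W)\le\Pr(V<W)$ under any coupling.

\section{Problem Formulation and Basic Results} \label{sec:problem}

We use the model of \cite{WH}. Fix $n$. An {\em algorithm} is a prefix-free set ${\cal L}$ of nodes with labels $\phi(s)\in{\cal Y}^n$ such that
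\begin{align} \label{eq:valid}
\sum_{s\in{\cal L}:\,\phi(s)=y}p(s)=q(y)\quad\mbox{for every }y\in{\cal Y}^n.
\end{align}
It stops at the time $T$ at which $X^T\in{\cal L}$, and its output is $Y^n=\phi(X^T)$. Let $e^\star(m,n)$ be the minimum of $\Pr(T>m)$ over all algorithms. Throughout the paper, we assume that
\begin{align} \label{eq:A}
\pi_m\to0\quad(m\to\infty).
\end{align}
Since $\pi_m\le\Pr(I_m<\lambda)+2^{-\lambda}$, this is equivalent to $I_m\to\infty$ in probability. By \cite[Corollaries 5 and 6]{WH}, it holds if and only if every target can be generated.

A {\em packing} is a finite labeled prefix-free set $\cA$ that satisfies \eqref{eq:valid} with ``$\le$'' in place of ``$=$''. Its {\em deficit} is $1-p(\cA)$, where $p(\cA):=\sum_{s\in\cA}p(s)$.

We need the interval algorithm in the following form. Take a set of nodes of a common length $k$ and total probability $w>0$, and capacities $q'(y)\ge0$ with sum $w$. On a circle of circumference $w$, lay out the nodes as consecutive half-open arcs of lengths $p(s)$, and divide each arc recursively among the children of its node. On the same circle, lay out target arcs of lengths $q'(y)$, starting from a point $\theta$. Stop at the first node of length at least $k$ whose arc lies inside a target arc, and output the label of that arc.

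The arc of a node that has not stopped contains one of at most $N^n$ endpoints of target arcs. At length $m$, such nodes therefore have total probability at most $N^n\pi_m\to0$. Each $y$ receives probability at most $q'(y)$, and hence exactly $q'(y)$. The algorithm of \cite{HH} is the case $k=0$, $w=1$, $\theta=0$, with lexicographic orders.

When $w=1$, we can realize $\bm{X}$ and $Y^n$ as the labels of the arcs that contain a uniform point $U$. The point $U$ is within $2^{-\gamma}q(Y^n)$ of an endpoint of its target arc with probability at most $2^{1-\gamma}$. Thus, as in \cite{DF},
\begin{align} \label{eq:sandwich}
\Pr\big(T>\max\{k,\tau(J_n+\gamma)\}\big)\le2^{1-\gamma}.
\end{align}

\begin{lemma} \label{lem:complete}
Every packing $\cA$ is contained in an algorithm. If its nodes have length at most $\ell$ and its deficit is $w>0$, the algorithm can be chosen so that
\begin{align*}
\E(T-\ell)^+\le\E\big(\tau(\log(N^n/w)+Z)-\ell\big)^+.
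\end{align*}
\end{lemma}
\begin{proof}
If $w=0$, then $\cA$ is already an algorithm. Otherwise, apply the above construction to the nodes of length $\ell$ that have no prefix in $\cA$, with the unused capacities. If $\theta$ is uniform, the arc of $s$ contains a target endpoint with probability at most $N^np(s)/w$. For $m\ge\ell$, the average of $\Pr(T>m)$ over $\theta$ is therefore at most
\begin{align*}
\E\min\{1,N^n2^{-I_m}/w\}=\Pr\big(\tau(\log(N^n/w)+Z)>m\big).
\end{align*}
Sum over $m\ge\ell$, and choose a $\theta$ that is no worse than the average.
\end{proof}

Let $\sF$ be the class of functions $F:[0,1]\to[0,\infty)$ that are {\em superadditive}, i.e., $F(a)+F(b)\le F(a+b)$ whenever $a+b\le1$. Such functions are nondecreasing. Put $g_F(\lambda):=2^\lambda F(2^{-\lambda})$.

For integers $0\le k\le\ell$, a {\em $(k,\ell)$-cost} is a nondecreasing function $c$ with $c(m)=0$ for $m\le k$ and $c(m)=1$ for $m>\ell$. Define
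\begin{align}
C(\cA)&:=1-\sum_{s\in\cA}\big(1-c(|s|)\big)p(s),\nonumber\\
\Gamma_c&:=\sup_{F\in\sF}\ \min_{\cA}\bigg\{C(\cA)+\sum_{s\in\cA}F(p(s))-\sum_yF(q(y))\bigg\}, \label{eq:Gc}
\end{align}
where $\cA$ ranges over unlabeled prefix-free sets of nodes of length at most $\ell$. Replacing a node shorter than $k$ by its extensions of length $k$ preserves $C(\cA)$ and does not increase $\sum_sF(p(s))$. Hence the minimum may be restricted to nodes with lengths in $[k,\ell]$. In particular, for $k=\ell=m$, \eqref{eq:Gc} becomes
\begin{align} \label{eq:G}
\Gamma(m,n):=\sup_{F\in\sF}\Big\{\E\min\{1,g_F(I_m)\}-\E\,g_F(J_n)\Big\},
\end{align}
which depends only on the laws of $I_m$ and $J_n$. Finally, with $\sigma$ ranging over the almost surely finite stopping times of the coin, let
\begin{align} \label{eq:Lam}
\Lambda_n:=\sup_{F\in\sF}\Big\{\inf_\sigma\E\big[\sigma+g_F(I_\sigma)\big]-\E\,g_F(J_n)\Big\}.
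\end{align}

\begin{theorem} \label{thm:conv}
Every algorithm satisfies $T\ge\tau(J_n)$ almost surely, $\E[T]\ge\Lambda_n$, and $\E[c(T)]\ge\Gamma_c$ for every $(k,\ell)$-cost $c$.
\end{theorem}
\begin{proof}
By \eqref{eq:valid}, $p(s)\le q(\phi(s))$ for $s\in{\cal L}$. Thus $I_T\ge J_n$, which is the first claim. Superadditivity and \eqref{eq:valid} give
\begin{align*}
\E\,g_F(I_T)=\sum_{s\in{\cal L}}F(p(s))\le\sum_yF(q(y))=\E\,g_F(J_n).
\end{align*}
Now take $\sigma=T$ in \eqref{eq:Lam}. In \eqref{eq:Gc}, take $\cA=\{s\in{\cal L}:|s|\le\ell\}$, for which $C(\cA)=\E[c(T)]$.
\end{proof}

\section{Performance of Packing Algorithms} \label{sec:packing}

Consider finitely many items of sizes $a_i>0$ and containers of sizes $b_j>0$. The {\em greedy rule} examines the items in nonincreasing order of size. It puts each item into any container that has enough room, and rejects the item if there is none.

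\begin{lemma} \label{lem:greedy}
If the last rejected item has size $t$, then the total size of the rejected items is at most
\begin{align*}
\sum_{i:\,a_i\ge t}a_i-\sum_{j:\,b_j\ge t}\max\{t,\,b_j-t\}.
\end{align*}
\end{lemma}
\begin{proof}
Consider the moment of the last rejection. All items examined so far have size at least $t$. A container with $b_j\ge t$ has load greater than $b_j-t$. It is therefore nonempty, so its load is also at least $t$.
\end{proof}

This already sharpens both single-shot bounds of \cite[Theorems 2 and 4]{WH}.

\begin{theorem} \label{thm:spec}
For all $m$ and $n$,
\begin{align*}
D(I_m,J_n)\le e^\star(m,n)\le D(I_m,J_n+Z).
\end{align*}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:conv}, $\Pr(T>m)\ge\Pr(I_m<J_n)\ge D(I_m,J_n)$. For the upper bound, pack the nodes of length $m$ greedily into containers of sizes $q(y)$, and apply Lemma \ref{lem:complete}. For $t=2^{-\lambda}$, we have
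\begin{align} \label{eq:plus}
\sum_y(q(y)-t)^+=\E(1-2^{J_n-\lambda})^+=\Pr(J_n+Z\le\lambda).
\end{align}
By Lemma \ref{lem:greedy}, the deficit is thus zero or at most $\Pr(I_m\le\lambda)-\Pr(J_n+Z\le\lambda)$ for some $\lambda$.
\end{proof}

The gap in Theorem \ref{thm:spec} need not vanish asymptotically. We close it with the help of two lemmas. For a finite multiset $\cB\subset(0,1]$, let $\mu_\cB$ be the measure that puts mass $b$ at $b$ for each element $b$ of $\cB$. For a signed measure, write $\|\mu\|:=\sup_{0<t\le1}|\mu([t,1])|$.

\begin{lemma} \label{lem:match}
Let the item sizes and the container sizes each sum to at most $1$, and let $\mu$ and $\nu$ be their respective measures. If $\|\mu-\nu\|\le\delta$, then all items, except some of total size at most $9\delta^{1/3}$, can be placed in the containers.
\end{lemma}
\begin{proof}
We may assume $0<\delta<1$. Note that $|\mu(S)-\nu(S)|\le2\delta$ for every interval $S$. Put $\eta=\delta^{1/3}$, and divide $(0,1]$ into the bands $S_i=((1+\eta)^{-i-1},(1+\eta)^{-i}]$, $i\ge0$. Call a band {\em heavy} if $\nu(S_i)\ge\eta^2$. There are at most $\eta^{-2}$ heavy bands.

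For each heavy band $S$, apply the greedy rule to the items and containers with sizes in $S$. For $t,b\in S$ we have $t\ge b/(1+\eta)$. By Lemma \ref{lem:greedy}, the rejected size is at most
\begin{align*}
\mu(S\cap[t,1])-\frac{\nu(S\cap[t,1])}{1+\eta}\le2\delta+\eta\,\nu(S).
\end{align*}
The sum over the heavy bands is at most $2\delta\eta^{-2}+\eta=3\eta$.

Let $S'$ be the union of the other bands, and apply the greedy rule once to all items and containers with sizes in $S'$. By Lemma \ref{lem:greedy}, the rejected size is at most
\begin{align*}
(\mu-\nu)(S'\cap[t,1])+\int_{S'\cap[t,1]}\frac tb\,d\nu(b).
\end{align*}
The first term is at most $\delta+2\delta\eta^{-2}\le3\eta$. If $t\in S_i$, $b\in S_{i-j}$ and $b\ge t$, then $t/b\le\min\{1,(1+\eta)^{1-j}\}$. Each band in $S'$ has $\nu$-measure less than $\eta^2$, so the second term is at most $\eta^2(2+1/\eta)\le3\eta$. The total is at most $9\eta$.
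\end{proof}

The next lemma is a standard symmetrization bound.

\begin{lemma} \label{lem:sym}
Let $\mu_1,\ldots,\mu_r$ be independent random measures on a fixed finite subset of $(0,1]$, where $\mu_i$ has total mass at most a constant $w_i>0$. Then
$\E\|\sum_i(\mu_i-\E\mu_i)\|\le4(\sum_iw_i^2)^{1/2}$.
\end{lemma}
\begin{proof}
Given the measures, draw points $\xi_i$ independently according to $\mu_i/w_i$, with the remaining probability placed at $0$. Let $\epsilon_i$ be independent fair signs. By Jensen's inequality and symmetrization, the left side is at most
\begin{align*}
\E\sup_{t>0}\Big|\sum_iw_i\big(\mathbf{1}[\xi_i\ge t]-\Pr(\xi_i\ge t)\big)\Big|\le2\,\E\sup_{t>0}\Big|\sum_i\epsilon_iw_i\mathbf{1}[\xi_i\ge t]\Big|.
\end{align*}
Given the $\xi_i$, the last sums are partial sums of the variables $\epsilon_iw_i$ in a fixed order. Doob's $L^2$ inequality bounds their expected maximum by $2(\sum_iw_i^2)^{1/2}$.
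\end{proof}

We now show that the converse bound of Theorem \ref{thm:conv} is tight, uniformly in the target.

\begin{theorem} \label{thm:dual}
For every $(k,\ell)$-cost $c$, there is a packing $\cA$, with node lengths in $[k,\ell]$, such that $C(\cA)\le\Gamma_c+19\pi_k^{1/9}$. Consequently,
\begin{align*}
\Gamma_c\le\min\E[c(T)]\le\Gamma_c+19\,\pi_k^{1/9},
\end{align*}
where the minimum is over all algorithms. In particular, $\Gamma(m,n)\le e^\star(m,n)\le\Gamma(m,n)+19\pi_m^{1/9}$.
\end{theorem}
\begin{proof}
An algorithm that contains a packing $\cA$ has $\E[c(T)]\le C(\cA)$. By Lemma \ref{lem:complete} and Theorem \ref{theorem:dummy-ref}, it suffices to prove the first claim.

{\em Step 1: a fractional solution.} Let $\mathfrak{A}$ be the finite family of prefix-free sets of nodes with lengths in $[k,\ell]$. Let $\Sigma\subset(0,\pi_k]$ be the finite set of probabilities of such nodes. A {\em configuration} for $y$ is a multiset $\cB_y$ of elements of $\Sigma$ with sum at most $q(y)$. Write $\mu_\cA$ for the measure of the multiset $\{p(s):s\in\cA\}$.

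Consider the finite linear program that minimizes $\E\,C(\cA)$ over the laws of a random $\cA\in\mathfrak{A}$ and of random configurations $\cB_y$, subject to
\begin{align} \label{eq:LP}
\E\mu_\cA(\{a\})\le\sum_y\E\mu_{\cB_y}(\{a\})\qquad(a\in\Sigma).
\end{align}
It is feasible, since $\cA=\emptyset$ is allowed. By linear programming duality, there is a function $f:\Sigma\to[0,\infty)$ such that its value equals
\begin{align*}
\min_{\cA\in\mathfrak{A}}\Big\{C(\cA)+\sum_{s\in\cA}f(p(s))\Big\}-\sum_yF(q(y)),
\end{align*}
where $F(b)$ is the maximum of $\sum_if(a_i)$ over multisets from $\Sigma$ with $\sum_ia_i\le b$. We have $F\in\sF$ and $F\ge f$ on $\Sigma$, so the value is at most $\Gamma_c$.

Fix an optimal solution. By deleting each copy of $a$ from the configurations with a suitable probability, we may assume that equality holds in \eqref{eq:LP}.

{\em Step 2: independent choices.} For each node $v$ of length $k$, let $\cA_v$ consist of the nodes of $\cA$ that have $v$ as a prefix. Resample the sets $\cA_v$ independently from their marginal laws, and call their union $\cA$ again. It belongs to $\mathfrak{A}$. By additivity, $\E\,C(\cA)$ and $\E\mu_\cA$ are unchanged. The measure $\mu_{\cA_v}$ has mass at most $p(v)$, and $\sum_vp(v)^2\le\pi_k$.

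Put $\rho=\pi_k^{2/3}$. For those $y$ with $q(y)\le\rho$, draw the $\cB_y$ independently. The sum of $q(y)^2$ over these $y$ is at most $\rho$.

There are at most $1/\rho$ other $y$. For each of them, let $\bar\mu_y=\E\mu_{\cB_y}$, and replace $\cB_y$ by the following deterministic configuration. Go through $\Sigma$ in decreasing order. At $a$, add as many copies of $a$ as possible while the running sum stays at most $\bar\mu_y([a,1])$. After this step, the running sum is within $a\le\pi_k$ of $\bar\mu_y([a,1])$. Hence the final sum is at most $q(y)$, and $\|\mu_{\cB_y}-\bar\mu_y\|\le\pi_k$.

Let $\delta=\|\mu_\cA-\sum_y\mu_{\cB_y}\|$. Equality in \eqref{eq:LP} and two applications of Lemma \ref{lem:sym} give
\begin{align*}
\E\delta\le4\sqrt{\pi_k}+4\sqrt\rho+\pi_k/\rho\le9\pi_k^{1/3}.
\end{align*}

{\em Step 3: matching.} Apply Lemma \ref{lem:match}, with the nodes of $\cA$ as items and the elements of all the $\cB_y$ as containers. Give a node the label $y$ if it is placed in an element of $\cB_y$, and delete the nodes that are not placed. The result is a packing. Deletion increases $C$ by at most the deleted probability. By concavity, the expected cost of the packing is at most
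\begin{align*}
\Gamma_c+9\,\E[\delta^{1/3}]\le\Gamma_c+9^{4/3}\pi_k^{1/9}\le\Gamma_c+19\pi_k^{1/9}.
\end{align*}
Some realization satisfies the same bound.
\end{proof}

\section{Asymptotic Analysis} \label{sec:asym}

\subsection{General Results}

\begin{definition}
For $0\le\varepsilon<1$, let $R^\star_\varepsilon$ be the infimum of the $R>0$ for which there are algorithms, one for each $n$, whose stopping times satisfy $\limsup_n\Pr(T_n>nR)\le\varepsilon$. Put $R^\star=R^\star_0$. Let $L^\star$ be the infimum of $\limsup_n\E[T_n]/n$ over such sequences of algorithms.
\end{definition}

\begin{theorem} \label{thm:R}
For every coin process satisfying \eqref{eq:A}, every target process, and every $0\le\varepsilon<1$,
\begin{align} \label{eq:R}
R^\star_\varepsilon=\inf\Big\{R>0:\ \limsup_{n\to\infty}\Gamma(\lfloor nR\rfloor,n)\le\varepsilon\Big\}.
\end{align}
\end{theorem}
\begin{proof}
By Theorem \ref{thm:dual} and \eqref{eq:A}, $e^\star(\lfloor nR\rfloor,n)-\Gamma(\lfloor nR\rfloor,n)\to0$ for every $R>0$.
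\end{proof}

If the coin does not pause for long periods, the formula simplifies.

\begin{corollary} \label{cor:regular}
Suppose that $I_{\lceil(1+\delta)m\rceil}-I_m\to\infty$ in probability for every $\delta>0$. Then \eqref{eq:R} remains valid with $D(I_{\lfloor nR\rfloor},J_n)$ in place of $\Gamma(\lfloor nR\rfloor,n)$.
\end{corollary}
\begin{proof}
The converse part follows from Theorem \ref{thm:spec}. For $R'>R$, put $m=\lfloor nR\rfloor$ and $m'=\lfloor nR'\rfloor$. The same theorem gives
\begin{align*}
e^\star(m',n)\le D(I_{m'},I_m+Z)+D(I_m+Z,J_n+Z)\le\Pr(I_{m'}-I_m<Z)+D(I_m,J_n),
\end{align*}
and the first term on the right tends to zero.
\end{proof}

The next example shows that this simplification fails in general. It also shows that $R^\star$ cannot be determined from the normalized spectra up to $o(1)$ shifts, even when $\underline{H}(\bm{X})>0$.

\begin{example} \label{ex:pause}
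Let the $Y_i$ be independent, constant when $4^j<i\le2\cdot4^j$ for some $j\ge1$, and fair bits otherwise. If $\bm{X}$ has the same law, then $R^\star=1$.

Now change only $X_1$, making it uniform on three symbols. Then $I_n=J_n+\log(3/2)$, so $D(I_n,J_n)=0$. However, for $n=4^j$ and $n\le m\le2n$, all nodes of length $m$ have the same probability $a$, while all target strings have probability $3a/2$. The function $F(b)=a\lfloor b/a\rfloor$ gives $\Gamma(m,n)\ge1/3$. For $R>2$ we have $I_{\lfloor nR\rfloor}-J_n\to\infty$, so $R$ is achievable by Theorem \ref{thm:spec}. Thus $R^\star=2$.
\end{example}

For the average stopping time, we assume that the family $\{\tau(t)/t\}_{t\ge1}$ is uniformly integrable:
\begin{align} \label{eq:UI}
\omega(K):=\sup_{t\ge1}\E\big(\tau(t)/t-K\big)^+\to0\quad(K\to\infty).
\end{align}
This holds if $\sum_m\Pr(I_m<hm)<\infty$ for some $h>0$. Indeed, $\omega(K)\le\sum_{m\ge K-1}\Pr(I_m<hm)$ once $(K-1)h\ge1$. In particular, \eqref{eq:UI} is weaker than the assumptions behind the upper bound on $L^\star$ in \eqref{eq:WH}.

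\begin{lemma} \label{lem:trunc}
Under \eqref{eq:UI}, there is a function $\kappa$ with $\kappa(K)\to0$ as $K\to\infty$ and the following property. Let $k\le n$ and $\ell=Kn$, where $K\ge2$ is an integer. For every packing $\cA$ with node lengths in $[k,\ell]$, some algorithm satisfies
\begin{align*}
\E[T]\le\sum_{s\in\cA}|s|p(s)+\ell\big(1-p(\cA)\big)+2\ell\pi_k+n\kappa(K).
\end{align*}
\end{lemma}
\begin{proof}
Delete nodes one at a time, if necessary, until the deficit $w$ is at least $\pi_k\ge M^{-n}$. This deletes probability at most $2\pi_k$. Now apply Lemma \ref{lem:complete}. The first three terms of the claim bound $\E\min\{T,\ell\}$.

Put $W=\log(MN)+Z$, so that $\log(N^n/w)+Z\le nW$. Conditioning on $Z$, we get
\begin{align*}
\E(T-\ell)^+\le\E\big(\tau(nW)-Kn\big)^+\le n\,\E\big[W\omega(K/W)\big]=:n\kappa(K).
\end{align*}
Since $\omega$ is bounded on $[0,\infty)$, dominated convergence gives $\kappa(K)\to0$.
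\end{proof}

\begin{theorem} \label{thm:L}
For every coin process satisfying \eqref{eq:UI} and every target process, $\inf\E[T_n]=\Lambda_n+o(n)$, where the infimum is over all algorithms. Hence
\begin{align*}
L^\star=\limsup_{n\to\infty}\frac{\Lambda_n}n.
\end{align*}
\end{theorem}
\begin{proof}
The lower bound is in Theorem \ref{thm:conv}. For the upper bound, fix an integer $K\ge2$, and put
\begin{align*}
k=\lceil\sqrt n\,\rceil,\qquad\ell=Kn,\qquad c(m)=\min\{1,(m-k)^+/(\ell-k)\}.
\end{align*}
Given $F\in\sF$ and a stopping time $\sigma$, let $\cA$ consist of the nodes of length at most $\ell$ at which $\sigma$ stops. Then $(\ell-k)C(\cA)\le\E[\sigma]$ and $\sum_{s\in\cA}F(p(s))\le\E\,g_F(I_\sigma)$. Since $(\ell-k)F\in\sF$, it follows that $(\ell-k)\Gamma_c\le\Lambda_n$.

The packing $\cA$ provided by Theorem \ref{thm:dual} therefore satisfies
\begin{align*}
\sum_{s\in\cA}|s|p(s)+\ell\big(1-p(\cA)\big)=k+(\ell-k)C(\cA)\le\Lambda_n+k+19\ell\pi_k^{1/9}.
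\end{align*}
By Lemma \ref{lem:trunc}, $\limsup_n(\inf\E[T_n]-\Lambda_n)/n\le\kappa(K)$. Finally, let $K\to\infty$.
\end{proof}

Condition \eqref{eq:UI} cannot be dropped from Theorem \ref{thm:L}. The probabilities in the next example are adapted from a known cutting-stock instance \cite{Fi}.

\begin{example} \label{ex:tail}
Let $Y_1$ be a fair bit, and let the later target symbols be constant. Let $X_1$ have the distribution $(15,10,10,6,6,6,6,1)/60$. At time $4^i$, $i\ge1$, the coin emits an independent bit of bias $t_i\in[1/3,2/3]$, where the $t_i$ are algebraically independent over $\mathbb{Q}$. At all other times it is constant. Condition \eqref{eq:A} holds.

The number $1/2$ is an integer multiple of each $P_{X_1}(x)$. Hence $\sum_xF(P_{X_1}(x))\le2F(1/2)$ for all $F\in\sF$, and the choice $\sigma=1$ shows that $\Lambda_n\le1$.

Suppose that some algorithm had a bounded stopping time. Then $\sum_xP_{X_1}(x)f_x(t_1,\ldots,t_i)=1/2$ for some $i$ and some integer polynomials $f_x$ with $f_x(0)\in\{0,1\}$. By algebraic independence, this would be a polynomial identity. Evaluating it at $0$ would give a sub-multiset of $\{15,10,10,6,6,6,6,1\}$ with sum $30$, and there is none. So every algorithm has $\Pr(T>m)\ge3^{-i}/60$ for $4^i\le m<4^{i+1}$. Thus $\E[T]=\infty$ and $L^\star=\infty$.
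\end{example}

\subsection{Stationary Coin/Target Processes}

In this subsection, we assume that there are finite random variables $h_X$ and $h_Y$ such that
\begin{align} \label{eq:SMB}
I_m/m\to h_X>0,\qquad J_n/n\to h_Y\qquad\mbox{almost surely}.
\end{align}
By the Shannon--McMillan--Breiman theorem \cite{Gray}, these limits exist for all stationary processes, and they equal the entropy rates of the realized ergodic components. They also exist for finite Markov chains with any initial distribution. For $0<u<1$, let
\begin{align*}
\alpha(u):=\inf\{t:\Pr(h_X\le t)\ge u\},\qquad\beta(u):=\inf\{t:\Pr(h_Y\le t)\ge u\}.
\end{align*}

\begin{theorem} \label{thm:stat}
Under \eqref{eq:SMB}, for every $0\le\varepsilon<1$,
\begin{align} \label{eq:stat}
R^\star_\varepsilon=\sup_{0<u<1-\varepsilon}\frac{\beta(u)}{\alpha(u+\varepsilon)},\qquad L^\star\ge\int_0^1\frac{\beta(u)}{\alpha(u)}\,du.
\end{align}
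The second relation is an equality if \eqref{eq:UI} holds. Conversely, if $\E[1/h_X]<\infty$ and it is an equality for the target of i.i.d.\ fair bits, then \eqref{eq:UI} holds.
\end{theorem}
\begin{proof}
By \eqref{eq:SMB}, $\tau(t)/t\to1/h_X$ almost surely. Hence, for every $K$,
\begin{align} \label{eq:unif}
\sup_{0\le t\le Kn}\frac{|\tau(t)-t/h_X|}n\to0\quad\mbox{almost surely}.
\end{align}

We first prove the lower bounds. Take any sequence of algorithms. Along a subsequence, $(h_X,J_n/n)$ converges in law to a pair $(A,B)$ whose marginals are the laws of $h_X$ and $h_Y$. By \eqref{eq:unif}, $\tau(J_n)/n\to B/A$ in law along this subsequence. Since $T_n\ge\tau(J_n)$, we obtain
\begin{align*}
\limsup_n\Pr(T_n>nR)\ge\Pr(B>RA),\qquad\limsup_n\E[T_n]/n\ge\E[B/A].
\end{align*}
By the rearrangement inequality, $\E[B/A]\ge\int_0^1\beta/\alpha\,du$. If $R\alpha(u+\varepsilon)<\beta(u)$ for some $0<u<1-\varepsilon$, then
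\begin{align*}
\Pr(B>RA)\ge\Pr\big(A\le\alpha(u+\varepsilon)\big)-\Pr\big(B\le R\alpha(u+\varepsilon)\big)>(u+\varepsilon)-u=\varepsilon.
\end{align*}

Next, we prove achievability with a {\em sorted interval algorithm}. Choose $k=k_n\le n$ with $k\to\infty$ and $k=o(n)$. On a circle of circumference $1$, lay out the coin strings of length $k$ in nonincreasing order of probability, starting from $0$. Lay out the target strings of length $k$ in the same way, starting from $\varepsilon$, and subdivide their arcs down to length $n$. Then run the procedure of Section \ref{sec:problem}.

Let $U$ be the uniform point, and let $U'=U-\varepsilon\bmod1$. The variable $I_k/k$ is a nondecreasing function of $U$, so it is almost surely equal to its own quantile function at $U$. Thus $I_k/k\to\alpha(U)$ almost surely, and likewise $J_k/k\to\beta(U')$. Moreover, $I_k/k-h_X$ and $J_k/k-J_n/n$ tend to zero in probability, since each involves the law of only one process. Hence $(h_X,J_n/n)\to(\alpha(U),\beta(U'))$ in law. Combining $T_n\ge\tau(J_n)$, \eqref{eq:sandwich} with $\gamma=\sqrt n$, and \eqref{eq:unif}, we get
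\begin{align*}
T_n/n\to\beta(U')/\alpha(U)\quad\mbox{in law}.
\end{align*}
If $R$ exceeds the supremum in \eqref{eq:stat}, then $\limsup_n\Pr(T_n>nR)\le\Pr(U\le\varepsilon)=\varepsilon$.

For the average, take $\varepsilon=0$ and apply Lemma \ref{lem:trunc} to the leaves of length at most $Kn$. This gives
\begin{align*}
L^\star\le\lim_{n\to\infty}\E\min\{T_n/n,K\}+\kappa(K)\le\int_0^1\frac{\beta(u)}{\alpha(u)}\,du+\kappa(K),
\end{align*}
and we let $K\to\infty$.

Finally, for fair target bits we have $T_n\ge\tau(n)$. Equality in \eqref{eq:stat} then implies $\limsup_n\E[\tau(n)]/n\le\E[1/h_X]<\infty$. By Scheff\'e's lemma, $\tau(n)/n\to1/h_X$ in $L^1$, so this sequence is uniformly integrable. Since $\tau(t)/t\le2\tau(\lceil t\rceil)/\lceil t\rceil$ for $t\ge1$, \eqref{eq:UI} follows.
\end{proof}

For instance, take mixtures of i.i.d.\ processes for which $h_X$ is uniform on $\{1,2,4\}$ and $h_Y$ is uniform on $\{1,3,4\}$. Then \eqref{eq:WH} gives $1\le R^\star\le4$ and $2/3\le L^\star\le8/3$. The true values are $R^\star=3/2$ and $L^\star=7/6$.

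\begin{remark}
Ergodicity does not imply \eqref{eq:UI}, a point related to \cite[Remark 14]{WH}. Let the coin be a stationary binary renewal process whose gaps satisfy $\Pr(\mbox{gap}>j)\asymp j^{-3/2}$. It is ergodic with positive entropy rate, and $p(0^m)\asymp m^{-1/2}$. Now $\E[\tau(n)]$ is at least the sum of those $p(0^m)$ that exceed $2^{-n}$, which is of order $2^n$. For fair target bits, we thus have $R^\star<\infty$ and $L^\star=\infty$.
\end{remark}

The unsorted interval algorithm can lose an arbitrarily large factor.

\begin{example} \label{ex:int}
Fix an integer $d\ge2$. Let $Y_1$ be a fair bit. The later target symbols are i.i.d., uniform on $2$ symbols if $Y_1=1$ and uniform on $2^d$ symbols if $Y_1=2$. Let the coin consist of a fair bit followed by an independent copy of this process. Both $h_X$ and $h_Y$ are uniform on $\{1,d\}$, so $R^\star=L^\star=1$.

However the alphabets are ordered, the interval algorithm determines $Y_1$ from $X_1$. This makes $h_Y$ independent of $h_X$. All intervals are dyadic, so $T_n=\tau(J_n)$ and $T_n/n\to h_Y/h_X$ boundedly. The overflow rate of the interval algorithm is therefore $d$, and its average rate is $(2+d+1/d)/4$.
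\end{example}

\subsection{Biased I.I.D.\ Coin/Target Processes}

Let both processes be i.i.d. Write $H_X,V_X$ for the mean and variance of $I_1$, and $H_Y,V_Y$ for those of $J_1$. We assume that both are {\em biased}, i.e., $V_X,V_Y>0$. Put $r=H_Y/H_X$, $a=\sqrt{rV_X}$ and $b=\sqrt{V_Y}$. With $\Phi$ the standard normal distribution function, define
\begin{align} \label{eq:S}
S(\varepsilon):=\max_{0<u<1-\varepsilon}\big[b\,\Phi^{-1}(u)-a\,\Phi^{-1}(u+\varepsilon)\big]\qquad(0<\varepsilon<1).
\end{align}
The bracket tends to $-\infty$ at both ends of its range, locally uniformly in $\varepsilon$. Hence the maximum is attained, and $S$ is locally Lipschitz. Up to sign and scale, $S$ is the sesquinormal quantile function, which was introduced in \cite{LB} for approximate conversion. Let $m^\star(n,\varepsilon):=\min\{m:e^\star(m,n)\le\varepsilon\}$.

\begin{theorem} \label{thm:second}
For every $0<\varepsilon<1$,
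\begin{align*}
m^\star(n,\varepsilon)=nr+\frac{S(\varepsilon)}{H_X}\sqrt n+O(1).
\end{align*}
\end{theorem}
\begin{proof}
Write $m=nr+z\sqrt n/H_X$, with $z$ in a fixed compact neighborhood of $S(\varepsilon)$. We have $\sqrt{mV_X/n}=a+O(n^{-1/2})$. By the Berry--Esseen theorem, uniformly in $t$ and $z$,
\begin{align*}
\Pr(I_m\le nH_Y+t\sqrt n)&=\Phi((t-z)/a)+O(n^{-1/2}),\\
\Pr(J_n\le nH_Y+t\sqrt n)&=\Phi(t/b)+O(n^{-1/2}).
\end{align*}
The second estimate also holds for $J_n+Z$, because $\Phi$ is Lipschitz and $\E Z<\infty$. By Theorem \ref{thm:spec}, there is a constant $K$ such that
\begin{align*}
|e^\star(m,n)-G(z)|\le K/\sqrt n,\qquad G(z):=\sup_t\big[\Phi((t-z)/a)-\Phi(t/b)\big].
\end{align*}
The substitution $u=\Phi(t/b)$ shows that, for $0<\varepsilon'<1$, $G(z)\le\varepsilon'$ if and only if $z\ge S(\varepsilon')$. Thus $e^\star(m,n)\le\varepsilon$ when $z\ge S(\varepsilon-K/\sqrt n)$, and $e^\star(m,n)>\varepsilon$ when $z<S(\varepsilon+K/\sqrt n)$. Both thresholds equal $S(\varepsilon)+O(n^{-1/2})$, and $e^\star$ is nonincreasing in $m$. This proves the claim.
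\end{proof}

If one of the two processes is unbiased, the interval algorithm is second-order optimal \cite[Section VI]{WH}. We now show that this never happens when both are biased. Let $m_{\mathtt{int}}(n,\varepsilon)$ be the least $m$ for which the interval algorithm of \cite{HH} has $\Pr(T_n>m)\le\varepsilon$.

\begin{theorem} \label{thm:int}
For every pair of biased i.i.d.\ processes and every $0<\varepsilon<1$,
\begin{align*}
\limsup_{n\to\infty}\frac{m_{\mathtt{int}}(n,\varepsilon)-m^\star(n,\varepsilon)}{\sqrt n}>0.
\end{align*}
\end{theorem}
\begin{proof}
Realize both infinite sequences $\bm{X}$ and $\bm{Y}$ from a single uniform point, by means of their lexicographic intervals. For $j=1,2,3$, put
\begin{align*}
A_{n,j}=\frac{I_{\lfloor jnr\rfloor}-jnH_Y}{\sqrt n},\qquad B_{n,j}=\frac{J_{jn}-jnH_Y}{\sqrt n}.
\end{align*}
Along a subsequence, these six variables converge jointly in law to variables $A_j\sim{\cal N}(0,ja^2)$ and $B_j\sim{\cal N}(0,jb^2)$.

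Let $m=\lfloor nr+n^{2/3}\rfloor$. By Chebyshev's inequality and \eqref{eq:sandwich} with $\gamma=\sqrt n$, the string $X^m$ determines $Y^n$ with probability tending to one. So $(A_{n,1},B_{n,1})$ agrees with a function of $X^m$ with probability tending to one. For $j=2,3$, the increment $A_{n,j}-A_{n,1}$ is a function of $X_{m+1},X_{m+2},\ldots$, up to a term that vanishes in probability. Hence $A_j-A_1\sim{\cal N}(0,(j-1)a^2)$ is independent of $(A_1,B_1)$. The realization is symmetric in the two processes, so the same argument shows that $B_j-B_1\sim{\cal N}(0,(j-1)b^2)$ is independent of $(A_1,B_1)$.

Suppose that the claim is false, and put $z=S(\varepsilon)$. Fix $j\in\{2,3\}$ and $z'>z$, and let $m'=\lfloor jnr+z'\sqrt{jn}/H_X\rfloor$. By Theorems \ref{thm:conv} and \ref{thm:second}, for all large $n$,
\begin{align*}
\Pr(J_{jn}>I_{m'})\le\Pr(T_{jn}>m')\le\varepsilon.
\end{align*}
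By the law of large numbers, $(I_{m'}-I_{\lfloor jnr\rfloor})/\sqrt n\to z'\sqrt j$ in probability. Passing to the limit in $n$, and then letting $z'\downarrow z$, we get
\begin{align} \label{eq:opt}
\Pr(B_j-A_j>z\sqrt j\,)\le\varepsilon.
\end{align}

Let $u$ attain the maximum in \eqref{eq:S}. Put $t_A=a\Phi^{-1}(u+\varepsilon)$ and $t_B=b\Phi^{-1}(u)$, so that $z=t_B-t_A$. Consider the random function
\begin{align*}
g(t)&:=\Pr(A_j\le t\mid A_1,B_1)-\Pr(B_j\le t+z\sqrt j\mid A_1,B_1)\\
&\phantom{:}=\Phi\bigg(\frac{t-A_1}{a\sqrt{j-1}}\bigg)-\Phi\bigg(\frac{t+z\sqrt j-B_1}{b\sqrt{j-1}}\bigg).
\end{align*}
Almost surely, $\sup_tg(t)\le\Pr(B_j-A_j>z\sqrt j\mid A_1,B_1)$. On the other hand, $\E\,g(t_A\sqrt j)=(u+\varepsilon)-u=\varepsilon$. By \eqref{eq:opt}, the point $t_A\sqrt j$ is thus almost surely a maximizer of $g$. At that point $g'=0$, and $g\ge0$ because $g$ vanishes at infinity. These two conditions read
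\begin{align*}
\xi^2-\zeta^2=2\ln\frac ba\quad\mbox{and}\quad\xi\ge\zeta,\qquad\mbox{where}\quad\xi=\frac{t_A\sqrt j-A_1}{a\sqrt{j-1}},\quad\zeta=\frac{t_B\sqrt j-B_1}{b\sqrt{j-1}}.
\end{align*}

Each of $\xi$ and $\zeta$ is a nondegenerate Gaussian variable, so each is arbitrarily close to zero with positive probability. This forces $a=b$. Then $|\xi|=|\zeta|$ and $\xi\ge\zeta$, so $\xi<0$ implies $\xi=\zeta$. In other words, $B_1-A_1=z\sqrt j$ almost surely on $\{A_1>t_A\sqrt j\}$. These events for $j=2$ and $j=3$ have an intersection of positive probability. Hence $z\sqrt2=z\sqrt3$, i.e., $z=0$. But \eqref{eq:S} gives $z<0$ when $a=b$, a contradiction.
\end{proof}

\section{Connection to Fixed-Length Random Number Generation} \label{sec:FL}

Let $\Delta^\star(m,n)$ be the minimum of $\frac12\sum_y|P_{\psi(X^m)}(y)-q(y)|$ over all maps $\psi:{\cal X}^m\to{\cal Y}^n$. Watanabe and Han proved $\Delta^\star(m,n)\le e^\star(m,n)$ \cite[Proposition 16]{WH}, and left the opposite direction open. No converse holds at the same length $m$. To see this, take a fair coin and a target with $2^m$ values, half of probability $(1+\delta)2^{-m}$ and half of probability $(1-\delta)2^{-m}$, where $0<\delta<1$. Then $\Delta^\star\le\delta/2$, whereas $e^\star=1/2$. A converse does hold once a few more tosses are allowed.

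\begin{proposition}
For all $m'\ge m$,
\begin{align*}
e^\star(m',n)\le\Delta^\star(m,n)+\E\big[2^{-(I_{m'}-I_m)}\big].
\end{align*}
\end{proposition}
\begin{proof}
Let $\tilde q$ be the law of $\psi(X^m)$ for an optimal $\psi$. For $t>0$, the function $x\mapsto(x-t)^+$ is superadditive. Hence
\begin{align*}
\sum_{|s|=m}(p(s)-t)^+\le\sum_y(\tilde q(y)-t)^+\le\Delta^\star(m,n)+\sum_y(q(y)-t)^+.
\end{align*}
By \eqref{eq:plus} and its analogue for the coin, this says that $D(I_m+Z,J_n+Z)\le\Delta^\star(m,n)$. Moreover,
\begin{align*}
D(I_{m'},I_m+Z)\le\Pr(I_{m'}-I_m<Z)=\E\big[2^{-(I_{m'}-I_m)}\big].
\end{align*}
The claim follows from Theorem \ref{thm:spec} and the triangle inequality.
\end{proof}

In particular, under the hypothesis of Corollary \ref{cor:regular}, approximate fixed-length generation and exact generation have the same optimal rate at every level $\varepsilon$.

\section{Discussion} \label{sec:disc}

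We have determined the optimal overflow rate for all coins that satisfy the feasibility condition \eqref{eq:A}. We have determined the optimal average rate for all coins that satisfy \eqref{eq:UI}. Without \eqref{eq:UI}, we have only lower bounds on $L^\star$, and Example \ref{ex:tail} shows that the answer can then depend on a single subset-sum instance. The general formulas are variational, and we make no claim about the complexity of evaluating them. The exponent $1/9$ in Theorem \ref{thm:dual} has not been optimized.

Our algorithms depend on $n$, as the model permits, and this freedom can be essential. Let the coin be an equal mixture of two i.i.d.\ processes with full support and different entropies, and take the target of Example \ref{ex:int}. A sequential algorithm that does not know $n$ must output $Y_1=2$ after some finite string. That string has positive probability under the coin component of lower entropy. Since $T_n\ge\tau(J_n)$, the overflow rate of such an algorithm is at least $\overline{H}(\bm{Y})/\underline{H}(\bm{X})$, which is strictly larger than $R^\star$. A general formula for sequential algorithms remains to be found.

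Finally, Theorem \ref{thm:int} does not identify the second-order term of the interval algorithm itself. That would require the joint limit law of the two self-informations under the lexicographic coupling.

\end{document}
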